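# Orbifolds of conformal nets without an invariant vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's orbifold theorem concerns finite groups which act on a completely rational conformal net and preserve its vacuum and its conformal symmetry. We remove this hypothesis. We show that the group of all automorphisms of a completely rational, diffeomorphism covariant net is the group of $H^{1/2}$ loops in its group of internal symmetries. It follows that any faithful action of a finite group $G$ is conjugate, on each interval, to one which preserves the vacuum. The fixed point net is therefore split and strongly additive, its $\mu$-index is $|G|^2$ times that of the original net, and its sectors form a unitary modular category. For a net without currents, every automorphism preserves the vacuum.

## §1. Introduction

A finite group of symmetries of a chiral conformal field theory determines a smaller theory, its orbifold. The basic operator algebraic result is Th. 2.6 of [X1]. It says that if $\mathcal A$ is completely rational and a finite group $G$ acts properly on $\mathcal A$, then $\mathcal A^G$ is completely rational, $\mu_{\mathcal A^G}=|G|^2\mu_{\mathcal A}$, and the representations of $\mathcal A^G$ form a unitary modular category. Besides preserving each local algebra, a proper action must be implemented by unitaries which fix the vacuum and commute with the Möbius group (Definition 2.1 of [X1]). In this paper we keep only the requirement that each local algebra be preserved.

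Xu's theorem has been extended to subnets of finite index [L] and to hypergroups [Bi], and its strong additivity statement to compact groups [X2]. The category of the orbifold was described through twisted sectors in [Mu], and without rationality in [MS]. The analogue for vertex operator algebras is proved in [R]. All these works assume that the symmetry respects the vacuum and the conformal structure.

Many automorphisms do neither, as non-constant loops acting on a loop group net show. The closest earlier result on arbitrary automorphisms is Weiner's theorem [We]: under natural assumptions, if two nets are isomorphic in any way, then some isomorphism between them preserves the vacuum. It does not describe the given isomorphism.

Our main results are Th. 2.13 and Th. 3.2. Let $K$ be the group of vacuum preserving automorphisms of $\mathcal A$, and $\mathcal G$ the group of all automorphisms. Th. 2.13 says that
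$$\mathcal G\cong H^{1/2}(S^1,K).$$
In particular $\mathcal G=K$ if and only if $\mathcal A$ has no fields of weight one. Th. 3.2 says that any finite subgroup of $\mathcal G$ is conjugate on every interval to a subgroup of $K$, and that the orbifold theorem holds for it. We do not even assume that it is unitarily implemented. Conjugacy on the whole circle can fail (cf. §4).

As is now customary, our conformal nets are diffeomorphism covariant. This holds for the examples in [X1], although only Möbius covariance is assumed there.

The paper is organized as follows. §2.1 fixes notation and lists the results we quote. In §2.2 we show that an automorphism changes the vacuum on small intervals by amounts whose squares have small sum, and that its scaling limits lie in $K$. The latter argument is essentially Weiner's.

In §2.3 we write an automorphism which is locally near the identity as a product of two layers of local unitaries near $1$. The local implementers are in the spirit of [DL], and the two layers are borrowed from quantum cellular automata [GNVW].

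§2.4 contains the main estimate, Prop. 2.8. When many of these unitaries are merged into one, everything except the contribution of the currents decreases. Iterating over scales, as in elliptic regularity theory, we find that smooth gauge transformations are dense. In §2.5 we identify their closure. The role of $H^{1/2}$ is familiar from fermionic representations of loop groups ([PS], [Wa]).

The orbifold theorem is proved in §3, and §4 contains examples and questions.

## §2. Automorphisms of completely rational nets

### §2.1. Conformal nets and their currents

Throughout, $\mathcal A$ is a nontrivial, irreducible, local, diffeomorphism covariant net on a separable Hilbert space $\mathcal H$, with vacuum vector $\Omega$ and vacuum state $\omega$. It is completely rational, that is, split, strongly additive and of finite $\mu$-index. We use the Reeh–Schlieder and Bisognano–Wichmann theorems, Haag duality, and the continuity of $I\mapsto\mathcal A(I)$ freely (cf. [GL]).

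We identify $S^1$ minus a point with $\mathbb R$. Two intervals are *separated* if their closures are disjoint. If $\bar I\subset Y$, the two components of $Y\setminus\bar I$ are called *collars*. The letter $C$ denotes constants which may change from line to line.

**Definition 2.1.** An *automorphism* of $\mathcal A$ is a family of automorphisms of the algebras $\mathcal A(I)$ compatible with inclusions. These form a group $\mathcal G$. An automorphism is *proper* if it is implemented by a unitary fixing $\Omega$. The proper automorphisms form a subgroup $K$. An *automorphism on $\mathbb R$* is a compatible family indexed by the bounded intervals of $\mathbb R$.

The group $K$ is compact [DL], and it commutes with the Möbius group by the Bisognano–Wichmann theorem. So proper actions in the sense of [X1] are embeddings in $K$.

We write $\Gamma(I)$ for the group of automorphisms of $\mathcal A(I)$ preserving the algebra of every subinterval. It is a Polish group for the topology of pointwise norm convergence on the predual.

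We quote the following results.

**(A1)** [KLM] There are finitely many irreducible sectors. They have finite dimension and their braiding is non-degenerate. Irreducible sectors of tensor powers of $\mathcal A$ are tensor products of sectors. The two-interval inclusion is irreducible, and its dual canonical endomorphism is a finite sum of tensor products of sectors localized in the two intervals.

**(A2)** (Lemma 1.9 of [BDH]) An endomorphism of $\mathcal A(Y)$ which is the identity on the collars of $I$ in $Y$ is the restriction of a representation localized in $I$.

**(A3)** [HT1], [HT2] The eigenspaces of $L_0$ are finite dimensional. Their sum is canonically a unitary vertex operator algebra whose smeared fields generate $\mathcal A$.

Let $\mathfrak k$ be the real reductive Lie algebra of Hermitian fields of weight one, and $\tilde K$ the corresponding simply connected group. For $f\in C^\infty(S^1,\mathfrak k)$ let $J(f)$ be the smeared current. It is self-adjoint, it is affiliated with $\mathcal A(I)$ when $f$ is supported in $I$, and $\|J(f)\Omega\|$ is the $H^{1/2}$ seminorm of $f$. There is a projective representation $W$ of the smooth loop group of $\tilde K$ with $W(\exp f)=e^{iJ(f)}$ ([PS], [TL]).

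A loop in $\tilde K$ agrees near $\bar I$ with a loop supported in any given neighborhood of $\bar I$. Hence $W(\gamma)$ normalizes $\mathcal A(I)$, and its action there depends only on $\gamma|_I$.

Constant loops give a homomorphism $\tilde K\to K$. Its kernel is discrete. Indeed, if a nonzero current had vanishing zero mode, the vertex operator algebra would be the tensor product of a Heisenberg algebra and its commutant. Then $\mathcal A$ would have the $U(1)$-current net as a tensor factor, and so would have infinitely many sectors.

Let $H(I)$ be the closure of $\mathcal A(I)_{sa}\Omega$. Let $P_m$ be the projection onto the sum of the Möbius representations of lowest weight $m$. It commutes with the modular operators and conjugations, so it preserves $H(I)$.

Every vector in $P_1\mathcal H$ is $J(F)\Omega$ for some $F\in H^{1/2}(S^1,\mathfrak k)$, unique up to a constant. If the vector lies in $H(I)$, then $F$ is constant on $I'$. This is because $\operatorname{Im}\langle J(h)\Omega,J(F)\Omega\rangle$, a nonzero multiple of $\int(F,h')$, vanishes for $h$ supported in $I'$.

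### §2.2. States on small intervals

Let $\varphi,\psi$ be the states of a von Neumann algebra $M$ given by unit vectors $\xi,\eta$. Their Bures distance is
$$d_M(\varphi,\psi)=\inf\{\|\xi-y\eta\|:\ y\in M'\text{ unitary}\}.\tag{1}$$
It is a metric on normal states, and $\frac12\|\varphi-\psi\|\le d_M\le\|\varphi-\psi\|^{1/2}$.

By [Al], $d_M^2$ is the supremum of $\varphi(1-a)+\psi(1-a^{-1})$ over positive invertible $a\in M$. So it can be computed on abelian subalgebras. There we have $\int(\sqrt p-\sqrt{p'})^2\le\int(p-p')^2/(p+p')$, and therefore
$$d_M(\varphi,\psi)\le\sup\{\psi(x)-\varphi(x):\ x=x^*,\ \varphi(x^2)+\psi(x^2)\le1\}.\tag{2}$$

Put $s(\alpha;I)=d_{\mathcal A(I)}(\omega\circ\alpha,\omega)$. As a function of $\alpha$, this is subadditive, invariant under inversion, and zero on $K$.

A pair of separated intervals $I_1,I_2$ is Möbius equivalent to $(-q,q)$, $(-1,1)'$ for a unique $q\in(0,1)$. For intervals of bounded length at a large distance $r$ we have $q\le Cr^{-2}$. If $I_1$ has length $\lambda$ and distance $r$ from $I_2$, then $q\le\lambda/r$.

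Let $\Delta_1,\Delta_2$ be the two modular operators. By §3 of [BDL] there are Möbius unitaries $U_1,U_2$ such that
$$\langle b\Omega,a\Omega\rangle=\langle\Delta_2^{1/4}b\Omega,\ U_2\,q^{L_0}U_1\Delta_1^{1/4}a\Omega\rangle,\qquad a\in\mathcal A(I_1),\ b\in\mathcal A(I_2).\tag{3}$$
Recall that $\|\Delta_1^{1/4}a\Omega\|^2\le\|a\Omega\|\|a^*\Omega\|$. In particular, if $\xi_i\in H(I_i)$ are annihilated by $P_0,\dots,P_{m-1}$, then
$$|\langle\xi_2,\xi_1\rangle|\le q^m\|\xi_1\|\|\xi_2\|.\tag{4}$$

**Lemma 2.2.** *Let $I_1,I_2$ be separated intervals and let $c>0$.*

*(1) A finite sum $a=\sum_{j\in\mathbb Z}a_j$ of self-adjoint $a_j\in\mathcal A((j-c,j+c))$ satisfies $\|(a-\omega(a))\Omega\|^2\le C_c\sum\|a_j\Omega\|^2$.*

*(2) Let $a_n\in\mathcal A(I_1)$, with $a_n\Omega$ and $a_n^*\Omega$ bounded and $a_n\Omega\to\xi$ weakly. Then $\langle b\Omega,a_n\Omega-\xi\rangle\to0$ uniformly over $b\in\mathcal A(I_2)$ with $\|b\Omega\|,\|b^*\Omega\|\le1$.*

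*(3) Let $a_n\in\mathcal A(I_1)$ and $b_n\in\mathcal A(I_2)$ be uniformly bounded, with $a_n\Omega$ and $b_n\Omega$ of size $O(\epsilon_n)$, where $\epsilon_n\to0$. Then $\epsilon_n^{-1}a_n^*a_n\Omega$ is bounded and tends weakly to $0$, and $\|a_nb_n\Omega\|=o(\epsilon_n)$.*

*Proof.* (1) follows from inequality (4) with $m=1$. (2) follows from formula (3), because $q^{L_0}$ is compact.

In (3), $a_n\to0$ strongly since $\Omega$ is separating. So $\langle\eta,a_n^*a_n\Omega\rangle=\langle a_n\eta,a_n\Omega\rangle=o(\epsilon_n)$ for each $\eta$. Now apply part (2) to $\|a_nb_n\Omega\|^2=\langle b_n^*b_n\Omega,a_n^*a_n\Omega\rangle$. ∎

**Lemma 2.3.** *For any automorphism $\alpha$ on $\mathbb R$ and any $c>0$,*
$$\lim_{\lambda\to0}\ \sum_{x\in\lambda\mathbb Z,\ |x|\le4}s\big(\alpha;(x-c\lambda,x+c\lambda)\big)^2=0.$$

*Proof.* Write the sum as $\sigma^2=\sum s_x^2$. We may assume $\sigma>0$. Let $\Omega'$ be a unit vector representing $\omega'=\omega\circ\alpha$ on $\mathcal A((-5,5))$. By (2) choose self-adjoint $a_x\in\mathcal A((x-c\lambda,x+c\lambda))$ with
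$$\omega(a_x^2)+\omega'(a_x^2)\le1,\qquad\omega'(a_x)-\omega(a_x)\ge s_x/2.$$
Put $X=\sigma^{-1}\sum s_x(a_x-\omega(a_x))$ and $m=\omega'(X)$. Then $m\ge\sigma/2$.

Lemma 2.2 (1) applies both to the $a_x$ and to the $\alpha(a_x)$. So $X\Omega$ and $(X-m)\Omega'$ stay bounded as $\lambda\to0$.

For $b\in\mathcal A((-5,5)')$, inequality (4) gives
$$|\langle b\Omega,X\Omega\rangle|\le C_b\lambda\sum s_x/\sigma\le C_b'\lambda^{1/2}.$$
Hence $X\Omega\to0$ weakly, and $\langle b\Omega,X\Omega'\rangle=\langle X\Omega,b^*\Omega'\rangle\to0$ for all such $b$.

Choosing $b$ with $\langle b\Omega,\Omega'\rangle\ne0$, we see that $m$ is bounded. Then $X\Omega'$ is bounded, so it tends weakly to $0$. Thus $m\to0$. ∎

**Lemma 2.4** (cf. [We]). *Let $\alpha_n$ be automorphisms on $\mathbb R$ with $s(\alpha_n;I)\to0$ for all bounded $I$. Then there are a subsequence and $k\in K$ such that $\alpha_n\to k$ in $\Gamma(I)$ for all bounded $I$.*

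*Proof.* Let $Y$ be a bounded interval separated from $I$. For $b\in\mathcal A(Y)$ put $\psi_b=\omega(\,\cdot\,b)\in\mathcal A(I)_*$. These functionals are dense by the Reeh–Schlieder theorem. Those with $\|b\|\le1$ form a precompact set, because the split property makes $\omega|_{\mathcal A(I)\vee\mathcal A(Y)}$ a norm limit of finite sums of product functionals.

The hypothesis gives $\|\psi_b\circ\alpha_n^{\pm1}-\psi_{\alpha_n^{\mp1}(b)}\|\to0$. So a subsequence converges in every $\Gamma(I)$, and the limit is an automorphism on $\mathbb R$ preserving $\omega$. It is implemented by a unitary fixing $\Omega$. By continuity and Haag duality, this unitary normalizes the algebras of all intervals of $S^1$. ∎

### §2.3. Local implementers

For a bounded interval $I\subset\mathbb R$, let $2I$ be the concentric interval of twice the length, and let $I^-,I^+$ be the collars of $I$ in $2I$.

A *gate* for $\alpha$ on $I$ is a unitary $u\in\mathcal A(2I)$ which implements $\alpha$ on $\mathcal A(I)$ and normalizes each of $\mathcal A(I^-)$ and $\mathcal A(I^+)$. Put
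$$e(\alpha;I)=\inf\{\|u\Omega-\Omega\|:\ u\text{ is a gate for }\alpha\text{ on }I\},$$
with $\inf\emptyset=\infty$. This is invariant under conjugation by $K$.

If $e(\alpha_n;I)\to0$, suitable gates tend strongly to $1$, so $\alpha_n\to\mathrm{id}$ in $\Gamma(I)$. In particular $1$ is a gate when $e(\alpha;I)=0$. We need the converse.

**Lemma 2.5.** *If $\alpha_n\to\mathrm{id}$ in $\Gamma(I)$, then $e(\alpha_n;I)\to0$.*

*Proof.* The gates for all elements of $\Gamma(I)$ form a closed subgroup of the unitary group of $\mathcal A(2I)$, which maps continuously to $\Gamma(I)$. A continuous homomorphism of Polish groups with non-meager image is open, by Pettis's theorem (cf. §9 of [Ke]). So it suffices to show that the image has finite index.

Put
$$M=\mathcal A(I)\vee\mathcal A((2I)'),\qquad N=\mathcal A(I^-)\vee\mathcal A(I^+),$$
so that $M\subset N'$ is a two-interval inclusion. By (A2), $\Gamma(I)$ permutes the irreducible sectors of $\mathcal A$, viewed as sectors of $\mathcal A(I)$. A given endomorphism carries only finitely many irreducible Q-systems up to equivalence [IK]. By (A1), the class of the Q-system of $M\subset N'$ therefore has a finite orbit under the automorphisms $\alpha\otimes\mathrm{id}$ of $M$.

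For $\alpha$ in its stabilizer, $\alpha\otimes\mathrm{id}$ extends to an automorphism of $N'$. Let $u$ be a unitary implementing the extension. It lies in $\mathcal A(2I)$ and normalizes $N$. We correct it to a gate.

Enlarge $I^-,I^+$ slightly, by the same amount on each side, to separated intervals $Y_1,Y_2$. Put $M_i=\mathcal A(Y_i)$, and let $C_i\subset M_i$ be generated by the collars. By strong additivity, $\operatorname{Ad}u$ restricts to an automorphism $\Theta$ of $M_1\otimes M_2$. On $C_1\otimes C_2$ it is a product $\phi_1\otimes\phi_2$ of automorphisms. We claim that
$$\Theta=\operatorname{Ad}w\circ(\theta_1\otimes\theta_2)\tag{5}$$
for a unitary $w\in M_1\otimes M_2$ and automorphisms $\theta_i$ of $M_i$.

Let $\mathcal X$ be $L^2(M_1\otimes M_2)$ with the left action twisted by $\Theta$. Let $D_i$ be generated by the left and right actions of $M_i$. The algebras $D_1,D_2$ commute and generate $B(\mathcal X)$.

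Identify $M_1\otimes M_2\otimes M_1\otimes M_2$ with $\mathcal A^{\otimes4}(Y_1)$ by translation. The automorphism $(\Theta_{14}\Theta_{32})^{-1}\Theta_{12}\Theta_{34}$ is trivial on the collars. By (A2) and (A1) it is a tensor product of four automorphisms, up to an inner automorphism.

Now consider the algebra generated by the left and right actions of the first two tensor factors. In the bimodule of $\Theta_{12}\Theta_{34}$ it is $B(\mathcal X)\otimes1$. In the bimodule of $\Theta_{14}\Theta_{32}$ it is the spatial tensor product $D_1\otimes D_2$. By the preceding paragraph these algebras are isomorphic, so the $D_i$ are type I factors.

Thus $\mathcal X$ is the tensor product of an $M_1$-bimodule and an $M_2$-bimodule. In each of these the left and right actions are mutual commutants, since this holds in $\mathcal X$. This proves (5).

By (5), the $C_i$–$M_i$ bimodules defined by $\theta_i|_{C_i}$ and by $\phi_i$ are quasi-equivalent. Both have properly infinite commutant, since it contains a copy of $\mathcal A(I^-)$ or $\mathcal A(I^+)$. So they are equivalent. After inner perturbations we may assume that $\theta_i=\phi_i$ on $C_i$.

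The relative commutants of $C_1,C_2$ in $M_1,M_2$ are $\mathcal A(I^-),\mathcal A(I^+)$. Hence $w\in N$, and $w^*u$ is a gate for $\alpha$. ∎

**Lemma 2.6.** *Let $\bar I\subset Y$. There is a constant $C$ with the following property. If $\rho\in\operatorname{Aut}\mathcal A(Y)$ is trivial on the collars and $d=d_{\mathcal A(Y)}(\omega\circ\rho,\omega)<1/C$, then $\rho=\operatorname{Ad}w$ for a unitary $w\in\mathcal A(I)$ with $\|w\Omega-\Omega\|\le Cd$.*

*Proof.* By (A2), $\rho$ defines a sector. The restriction of $\rho$ to $\mathcal A(I)'\cap\mathcal A(Y)$ depends only on this sector.

If the sector is nontrivial, non-degeneracy of the braiding gives a charge transporter $t$ between the two collars with $\rho(t)\ne t$. By the Reeh–Schlieder theorem, $\omega(\rho(at))\ne\omega(at)$ for some $a$ localized in a collar. Note that $at\in\mathcal A(I)'\cap\mathcal A(Y)$. As there are finitely many sectors, $d$ is then bounded below by a positive constant.

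So for small $d$ we have $\rho=\operatorname{Ad}w$ with $w\in\mathcal A(I)$. For a unitary $y\in\mathcal A(Y')$ put $\xi=(1-P_0)w^*\Omega$ and $\eta=(1-P_0)y\Omega$. Formula (3) gives $|\langle\eta,\xi\rangle|\le q\|\xi\|\|\eta\|$. Hence
$$\|w^*\Omega-y\Omega\|^2\ge\|\xi-\eta\|^2\ge(1-q^2)\|\xi\|^2.$$
By (1), $\|\xi\|\le Cd$. It remains to adjust the phase of $w$. ∎

We measure the size of $\alpha$ at position $x$ and scale $\lambda$ by
$$E(\alpha;x,\lambda)=e\big(\alpha;(x-\tfrac\lambda8,x+\tfrac\lambda8)\big)+s\big(\alpha;(x-2\lambda,x+2\lambda)\big),$$
and its size modulo $K$ by
$$\bar E(\alpha;x,\lambda)=\inf_{k\in K}E(\alpha k^{-1};x,\lambda).$$
By covariance, statements proved for $\lambda=1$ hold at all positions and scales with the same constants.

**Lemma 2.7.** *There is a constant $C$ with the following property. Suppose that $E_j=E(\alpha;j,1)<1/C$ for all integers $j$ with $|j|\le p$. Then there are unitaries*
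$$u_j\in\mathcal A((j-\tfrac14,j+\tfrac14)),\qquad w_j\in\mathcal A((j+\tfrac18,j+\tfrac78))$$
*with $\|u_j\Omega-\Omega\|\le2E_j$ and $\|w_j\Omega-\Omega\|\le C(E_j+E_{j+1})$, such that*
$$U=\prod_{j=-p}^{p}u_j\ \prod_{j=-p}^{p-1}w_j$$
*implements $\alpha$ on $\mathcal A((-p,p))$. It normalizes $\mathcal A(\pm(a,b))$ whenever $0<a<p$ and $b>p+1$. For a suitable phase $z$,*
$$\|zU\Omega-\Omega\|^2\le C\sum E_j^2.\tag{6}$$

*Proof.* Choose gates $u_j$ on $(j-\frac18,j+\frac18)$ satisfying the stated bound. By strong additivity, $\operatorname{Ad}(u_ju_{j+1})^*\circ\alpha$ is an automorphism of $\mathcal A((j,j+1))$. It is trivial on the collars of length $\frac18$, and it moves $\omega$ by at most $3(E_j+E_{j+1})$. Lemma 2.6 provides $w_j$.

Then $U$ implements $\alpha$ on each $\mathcal A((j,j+1))$. It acts as $u_p$ on $\mathcal A((p,b))$ and as $u_{-p}$ on $\mathcal A((-b,-p))$. Strong additivity gives the assertions about the action of $U$.

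Write $u_j=e^{ia_j}$ with $\|a_j\|\le\pi$, so that $\|a_j\Omega\|\le\frac\pi2\|u_j\Omega-\Omega\|$. The $a_j$ commute, so the first layer is $e^{ia}$ with $a=\sum a_j$. We have
$$\|e^{i(a-\omega(a))}\Omega-\Omega\|\le\|(a-\omega(a))\Omega\|.$$
Apply Lemma 2.2 (1), and treat the second layer in the same way. This proves (6). ∎

### §2.4. Change of scale

Below, $R=80D$ for an integer $D\ge2$. What matters in the next proposition is that the exponent $3/4$ exceeds $1/2$.

**Proposition 2.8.** *There is a constant $C_0$, independent of $R$, with the following property. Let $\epsilon_n>0$ tend to $0$, let $f_n\to f$ in $C^\infty(S^1,\mathfrak k)$, and let $\beta_n$ be automorphisms on $\mathbb R$ with*
$$\sum_{|j|\le R/4}E(\beta_n;j,1)^2\le\epsilon_n^2.$$
*Put $\alpha_n=\beta_n\circ\operatorname{Ad}e^{i\epsilon_nJ(f_n)}$ and $I=(-R/8,R/8)$. Then:*

*(1) $e(\alpha_n;I)=O(\epsilon_n)$.*

*(2) If $s(\alpha_n;(-2R,2R))=o(\epsilon_n)$, there is $X\in\mathfrak k$ such that*
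$$\liminf_n\ \epsilon_n^{-1}\,e\big(\exp(-\epsilon_nX)\alpha_n;I\big)\le C_0R^{-3/4}.$$

*Proof.* We often omit the index $n$. Note that $I=(-10D,10D)$ and $I^\pm=\pm(10D,20D)$. Put $Z=(-18D,18D)$.

Ad (1): Apply Lemma 2.7 to $\beta_n$ with $p=18D$, obtaining $U=\prod u_j\prod w_j$. Let $\tilde f_n$ be $f_n$ multiplied by a fixed smooth function equal to $1$ on $Z$ and supported in $(-19D,19D)$. Then
$$\hat U=Ue^{i\epsilon J(\tilde f_n)}$$
is a gate for $\alpha_n$ on $I$, and $\|\hat U\Omega-\Omega\|=O(\epsilon)$. It implements $\alpha_n$ on all of $\mathcal A(Z)$.

Ad (2): We linearize $\hat U\Omega$, and then remove the parts which come from $I^\pm$ and from $K$. Limits are taken along a free ultrafilter. Let $\mathcal H_\infty\supset\mathcal H$ be the Hilbert space ultrapower. The orthogonal projection onto $\mathcal H$ takes weak limits. Extend $P_0,P_1$ by zero on $\mathcal H^\perp$, and put $Q=1-P_0-P_1$.

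For a sequence of unitaries $u\in\mathcal A(Y)$ with $\|u\Omega-\Omega\|=O(\epsilon)$, let $\tau(u)\in\mathcal H_\infty$ be the class of $\epsilon^{-1}(u\Omega-\Omega)$. Let $T(Y)$ be the closed real span of these vectors. We need three properties of these spaces.

(a) *The projection of $T(Y)$ to $\mathcal H$ is $iH(Y)$, and $iH(Y)\subset T(Y)$. Hence $P_0$, $P_1$ and $Q$ preserve $T(Y)$.*

Indeed $u-1=i\operatorname{Im}u-\frac12(u-1)^*(u-1)$, and by Lemma 2.2 (3) the second term does not contribute to the weak limit. Conversely $\tau(e^{i\epsilon a})=ia\Omega$ for self-adjoint $a$.

(b) *If $Y_1,Y_2$ are separated and $\xi_i\in QT(Y_i)$, then $|\langle\xi_2,\xi_1\rangle|\le q^2\|\xi_1\|\|\xi_2\|$.*

By Lemma 2.2 (2) the inner product equals that of the projections to $\mathcal H$. Now use (a) and inequality (4).

(c) *If $\bar Y\subset Y_1$, every vector of $T(Y)$ is a limit of vectors $\tau(w)$ with $w$ unitary in $\mathcal A(Y_1)$.*

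It suffices to treat the class of $\epsilon^{-1}b\Omega$, where $b$ is a real linear combination of sequences $u-1$. Put $y=b+b^*+b^*b$. By Lemma 2.2 (3), $\epsilon^{-1}y\Omega$ is bounded and tends weakly to $0$. So $\|(1+b)\Omega\|=1+o(\epsilon)$. By Lemma 2.2 (2), uniformly over self-adjoint $x\in\mathcal A(Y_1')$,
$$\langle(1+b)\Omega,x(1+b)\Omega\rangle-\omega(x)=\langle x\Omega,y\Omega\rangle=o(\epsilon)\|x\Omega\|.$$
Formulas (2) and (1) now give unitaries $w\in\mathcal A(Y_1)$ with $w\Omega=(1+b)\Omega+o(\epsilon)$. This proves (c).

Put $\zeta=\tau(\hat U)$. Expand the product defining $U$ and discard the separated cross terms by Lemma 2.2 (3). This gives
$$\tau(U)=\sum_j\tau(u_j)+\sum_j\big(\tau(u_ju_{j+1}w_j)-\tau(u_ju_{j+1})\big).$$
Since $U\to1$ strongly, $\zeta=\tau(U)+iJ(\tilde f)\Omega$. The last vector is annihilated by $Q$. Therefore
$$Q\zeta=\sum_{|j|\le18D}\eta_j,\qquad\eta_j\in QT((j-2,j+2)),\qquad\sum\|\eta_j\|^2\le C.$$
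Here and in the rest of the proof, $C$ is independent of $R$. By (b),
$$|\langle\eta_j,\eta_l\rangle|\le C(1+|j-l|)^{-4}\|\eta_j\|\|\eta_l\|.\tag{7}$$
In particular $\|Q\zeta\|\le C$.

The vector $\hat U\Omega$ represents $\omega\circ\alpha_n^{-1}$ on $\mathcal A(Z)$. By the hypothesis and formula (1), $\hat U\Omega=y\Omega+o(\epsilon)$ with $y$ unitary in $\mathcal A(Z')$. Hence
$$\zeta\in T(Z').\tag{8}$$

Choose $\chi_j\in[0,1]$ equal to $1$ for $|j|\le14D$ and to $0$ for $|j|\ge16D$, with $|\chi_j-\chi_l|\le|j-l|/D$. We use the IMS localization identity
$$\Big\|\sum\chi_j\eta_j\Big\|^2=\operatorname{Re}\sum_j\chi_j^2\langle\eta_j,Q\zeta\rangle-\frac12\sum_{j,l}(\chi_j-\chi_l)^2\operatorname{Re}\langle\eta_j,\eta_l\rangle.$$
If $\chi_j\neq0$, the interval $(j-2,j+2)$ has distance at least $D$ from $Z'$. By (8) and (b), the first sum is at most $CD^{-2}\sum\|\eta_j\|\le CD^{-3/2}$ in modulus. By (7), the second is at most $CD^{-2}$. So, up to an error $CD^{-3/4}$, the vector $Q\zeta$ equals $\sum(1-\chi_j)\eta_j$. All terms of this sum are localized in $\pm(11D,19D)$.

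Next, $P_1\zeta=iJ(F)\Omega$. Since $\hat U\in\mathcal A((-19D,19D))$, we may take $F$ to vanish outside this interval. By (8), $F$ equals a constant $X\in\mathfrak k$ on $Z$. Let $\psi$ be smooth, equal to $1$ on $[-11D,11D]$ and supported in $(-12D,12D)$. Then $F-X\psi$ is a sum of two $H^{1/2}$ functions supported in $\pm[11D,19D]$. Finally $P_0\zeta\in i\mathbb R\Omega$, which lies in every $T(Y)$.

Altogether,
$$\|\zeta-iJ(X\psi)\Omega-\xi_--\xi_+\|\le CD^{-3/4},$$
where $\xi_\pm\in T(Y_\pm)$ for intervals with $\bar Y_\pm\subset I^\pm$.

By (c) choose unitaries $v_\pm\in\mathcal A(I^\pm)$ with $\|\tau(v_\pm)-\xi_\pm\|\le D^{-3/4}$. Then $V=v_-v_+e^{i\epsilon J(X\psi)}$ is a gate for $\exp(\epsilon X)$ on $I$. By Lemma 2.2 (3),
$$\tau(V)=\tau(v_-)+\tau(v_+)+iJ(X\psi)\Omega.$$
So $V^*\hat U$ is a gate for $\exp(-\epsilon X)\alpha_n$, and
$$\lim\epsilon^{-1}\|V^*\hat U\Omega-\Omega\|=\|\zeta-\tau(V)\|\le CD^{-3/4}.\qquad∎$$

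**Lemma 2.9.** *$K$ is a compact Lie group with Lie algebra $\mathfrak k$.*

*Proof.* For $k\in K$ the number $e(k)=e(k;I)$ does not depend on $I$. By Lemma 2.5, $e(k)\to0$ if and only if $k\to1$.

We claim that there is $C$ such that, whenever $e(k)<1/C$, some $X$ with $|X|\le Ce(k)$ satisfies $e(\exp(-X)k)\le e(k)/2$. Otherwise take a counterexample $k_n$ for each $C=n$. Apply Prop. 2.8 with $\beta_n=k_n$, $f_n=0$, $\epsilon_n=\sqrt R\,e(k_n)$, and $R$ so large that $C_0R^{-1/4}<1/2$. This gives a contradiction.

Iterating the claim, we write any $k$ near $1$ as $\exp X_1\exp X_2\cdots$ with $\sum|X_i|\le2Ce(k)$. The product converges in $\tilde K$. So the homomorphism $\tilde K\to K$ is open, and we have seen that its kernel is discrete. ∎

A smooth map $\gamma$ from a closed interval to $K$ is thus the product of a constant $k$ and the image of a path in $\tilde K$. Extend that path to a loop $\tilde\gamma$, and put $\alpha_\gamma=k\circ\operatorname{Ad}W(\tilde\gamma)$ on the algebra of the interval.

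By §2.1 this is independent of the choices, multiplicative in $\gamma$, and compatible with restriction. So $\alpha_\gamma$ is also defined for smooth maps on $\mathbb R$ or $S^1$. We call it a *smooth gauge transformation*.

**Lemma 2.10.** *There is a constant $C$ with the following property. Let $k_j\in K$ and $E_j=E(\alpha k_j^{-1};j,1)<1/C$ for $|j|\le p+3$. Then there is a smooth $\gamma:\mathbb R\to K$, equal to $k_j$ on $(j-\frac14,j+\frac14)$, such that*
$$E(\alpha\alpha_\gamma^{-1};j,1)\le C\sum_{|l-j|\le3}E_l\qquad(|j|\le p).$$
*For each $m\geq1$, the $m$-th derivative of $\gamma$ is bounded by $C_m\max E_j$.*

*Proof.* Put $I_j=(j-\frac18,j+\frac18)$, and give $K$ a bi-invariant Riemannian metric. Consider the functions $k\mapsto\omega(a\,k(b))-\omega(ab)$, where $a\in\mathcal A(I_0)$ and $b\in\mathcal A(I_1)$ are contractions and $b$ is $K$-finite. They are smooth. By the Reeh–Schlieder theorem their only common zero is $1$, and their differentials at $1$ span $\mathfrak k^*$. By compactness,
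$$\operatorname{dist}(k,1)\le C\sup_{a,b}|\omega(a\,k(b))-\omega(ab)|.$$

Choose gates $u_j$ for $\alpha k_j^{-1}$ on $I_j$ with $\|u_j\Omega-\Omega\|\le2E_j$. For $a\in\mathcal A(I_j)$ and $b\in\mathcal A(I_{j+1})$,
$$\alpha(ab)=\operatorname{Ad}(u_ju_{j+1})\big(k_j(a)k_{j+1}(b)\big).$$
Applying $\omega$, we obtain $\operatorname{dist}(k_j,k_{j+1})\le C(E_j+E_{j+1})$.

Define $\gamma$ by running along the shortest geodesic from $k_j$ to $k_{j+1}$ over $[j+\frac14,j+\frac34]$, with a fixed smooth parametrization which is flat at the ends. The derivative bounds follow. Also $e(\alpha\alpha_\gamma^{-1};I_j)=e(\alpha k_j^{-1};I_j)$.

On $(j-2,j+2)$ we have $\gamma k_j^{-1}=\exp f$, where $f$ is supported in $(j-3,j+3)$ and $\|f\|_{C^1}\le C\sum_{|l-j|\le3}E_l$. Since $s(\alpha_\gamma;(j-2,j+2))\le\|J(f)\Omega\|$, subadditivity of $s$ finishes the proof. ∎

For an interval $I$, let $\mathcal D(I)$ be the group of smooth maps $I\to K$ which are constant near each endpoint.

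**Proposition 2.11.** *For every $\alpha\in\mathcal G$ and every interval $I$, there are $\gamma_m\in\mathcal D(I)$ with $\alpha_{\gamma_m}\to\alpha$ in $\Gamma(I)$.*

*Proof.* We first compare two scales. We claim that there is $C_1$, and for each $R$ there is $C_R$, such that every automorphism $\alpha$ on $\mathbb R$ satisfies
$$\bar E(\alpha;0,R)\le C_R\,s(\alpha;(-2R,2R))+C_1R^{-3/4}\sigma\tag{9}$$
whenever $\sum_{|j|\le R}\bar E(\alpha;j,1)^2<\sigma^2$ and $0<\sigma<1/C_R$.

Fix $R$, and suppose that $\alpha_n,\sigma_n$ violate this with $C_R=n$. Choose $k_j$, depending on $n$, with $\sum E(\alpha_nk_j^{-1};j,1)^2<\sigma_n^2$. Replacing $\alpha_n$ by $\alpha_nk_0^{-1}$, we may assume $k_0=1$.

Let $\gamma_n$ be given by Lemma 2.10. Put $\epsilon_n=C_2\sigma_n$, where $C_2$ is a large constant independent of $R$. On $(-R/2,R/2)$ we have $\gamma_n=\exp(\epsilon_nf_n)$, where the $f_n$ are supported in $(-R,R)$ and bounded in every $C^m$ norm. Passing to a subsequence, we may assume that they converge.

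By Lemma 2.10, the automorphisms $\beta_n=\alpha_n\circ\operatorname{Ad}e^{-i\epsilon_nJ(f_n)}$ satisfy the hypothesis of Prop. 2.8. Part (1) of that proposition and the failure of (9) give $s(\alpha_n;(-2R,2R))=o(\epsilon_n)$. Part (2) then contradicts the failure of (9) if $C_1=2C_0C_2$. This proves the claim.

Now let $\alpha$ be the given automorphism. By Möbius covariance we may take $I=(-1,1)$. Fix $R$ so large that
$$\theta:=6C_1^2R^{-3/2}<1/R.$$
Put $\lambda_m=R^{-m}$ and
$$G_m=\sum_x\bar E(\alpha;x,\lambda_m)^2,\qquad S_m=\sum_xs\big(\alpha;(x-2\lambda_m,x+2\lambda_m)\big)^2,$$
where $x\in\lambda_m\mathbb Z$ and $|x|\le4-2\lambda_m$. By Lemma 2.3, $S_m\to0$.

The largest term of $G_m$ also tends to $0$. To see this, take any sequence of such points $x_m$, and conjugate $\alpha$ by the affine map taking $(x_m,\lambda_m)$ to $(0,1)$. By Lemma 2.3, every subsequence of the resulting automorphisms satisfies the hypothesis of Lemma 2.4. The assertion now follows from Lemma 2.5.

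Hence $G_m=O(R^m)$, and for large $m$ inequality (9) applies at every point of the sum. Square it and add. Each point of the finer lattice occurs at most three times, so
$$G_m\le2C_R^2S_m+\theta G_{m+1}.$$
Since $\theta R<1$, we have $\theta^iG_{m+i}\to0$ as $i\to\infty$. Therefore
$$G_m\le2C_R^2\sum_{i\ge0}\theta^iS_{m+i}\longrightarrow0.$$

Apply Lemma 2.10 at scale $\lambda_m$ with nearly optimal $k_j$. We obtain smooth maps $\gamma_m$, constant near $\pm1$, with
$$\sum_{x\in\lambda_m\mathbb Z,\ |x|\le1}E(\alpha\alpha_{\gamma_m}^{-1};x,\lambda_m)^2\longrightarrow0.$$
By Lemma 2.7, $\alpha\alpha_{\gamma_m}^{-1}$ is implemented on $\mathcal A(I)$ by unitaries $U_m\in\mathcal A(2I)$ with $U_m\Omega\to\Omega$. These tend strongly to $1$. ∎

### §2.5. Gauge transformations

Embed $K$ in a unitary group. For $Y$ an interval or the circle, let $H^{1/2}(Y,K)$ be the group of measurable maps $\gamma:Y\to K$, modulo null sets, such that
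$$[\gamma]^2=\iint_{Y\times Y}\frac{|\gamma(x)-\gamma(y)|^2}{|x-y|^2}\,dx\,dy<\infty.$$
It is a Polish group in the $H^{1/2}$ norm topology, and smooth maps are dense in it (cf. [BN]). The approximating maps may be taken constant near any finite set of points of $\bar Y$.

**Lemma 2.12.** *The map $\gamma\mapsto\alpha_\gamma$ on $\mathcal D(I)$ extends to a topological isomorphism of $H^{1/2}(I,K)$ onto a closed subgroup of $\Gamma(I)$.*

*Proof.* A topological isomorphism between dense subgroups of two Polish groups extends to the groups. So we must show that, for $\gamma_n\in\mathcal D(I)$, we have $\gamma_n\to1$ in $H^{1/2}$ if and only if $\alpha_{\gamma_n}\to\mathrm{id}$.

We begin with two facts about smooth loops.

First, the harmonic extension of a loop $\gamma$ in a compact matrix group stays within $C[\gamma]$ of the group. This is clear at the center of the disc, and follows elsewhere from the Möbius invariance of $[\gamma]$. If $[\gamma]$ is small, nearest point projection therefore gives a smooth extension $\hat\gamma$ to the disc, with values in the group and Dirichlet integral at most $C[\gamma]^2$. This extension lifts to any covering group. By the trace theorem, the condition $[\gamma_n]\to0$ is unaffected by passing to covers.

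Second, for loops $\tilde\gamma_n$ in $\tilde K$ with images $\gamma_n$ in $K$,
$$|\omega(W(\tilde\gamma_n))|\to1\iff[\gamma_n]\to0.\tag{10}$$
Indeed $|\omega(W(\tilde\gamma))|$ is a product over the abelian and simple factors of $\tilde K$. The abelian component $f$ contributes $\exp(-\frac12\|J(f)\Omega\|^2)$.

For a simple factor, the contribution at level $\ell$ is the $\ell$-th power of that at level one. It can thus be computed in the fermionic Fock space of the adjoint representation (cf. [PS]). It is a positive power of $\det(1-B^*B)$, where $B$ is the Hankel operator of $\operatorname{Ad}\tilde\gamma$ in that factor. The Hilbert–Schmidt norm of $B$ is a constant multiple of the seminorm of $\operatorname{Ad}\tilde\gamma$. Together with the first fact, this proves (10).

Let $r$ be the Möbius reflection fixing the endpoints of $I$. Extend each $\gamma\in\mathcal D(I)$ to a smooth loop with $\gamma\circ r=\gamma$. The seminorms on $I$ and on $S^1$ are comparable. The loop is a constant times the image of a loop in $\tilde K$, so $\alpha_\gamma$ is unitarily implemented.

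The modular conjugation of $\mathcal A(I)$ commutes with $K$ and takes $e^{iJ(f)}$ to $e^{iJ(f\circ r)}$. Hence the canonical implementer $V_\gamma$ of $\alpha_\gamma|_{\mathcal A(I)}$ also implements $\alpha_\gamma$ on $\mathcal A(I')$. By irreducibility the two implementers agree up to a phase.

Suppose $\gamma_n\to1$. By (10) and Lemma 2.4, every subsequence of $\alpha_{\gamma_n}$ has a further subsequence converging to some $k\in K$. We show that $k=1$.

The maps $\hat\gamma_n$ tend smoothly to $1$ on compact subsets of the open disc. So we can modify them to equal $1$ on a fixed neighborhood of $0$, keeping the boundary values and keeping Dirichlet integrals which tend to $0$. Restrict them to a fixed smooth Jordan curve in the closed disc which contains an arc of $I$ and passes through $0$.

This gives smooth loops $\gamma_n'$ with $[\gamma_n']\to0$, equal to $\gamma_n$ on one fixed arc and to $1$ on another. By (10) and Lemma 2.4, a subsequence of $\alpha_{\gamma_n'}$ converges to an element of $K$. That element equals $k$ on the first arc and the identity on the second. So $k=1$.

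Conversely, suppose $\alpha_{\gamma_n}\to\mathrm{id}$. Then $V_{\gamma_n}\Omega\to\Omega$, so $[\gamma_n]\to0$ by (10). Every subsequence of $\gamma_n$ therefore has a further subsequence converging in $H^{1/2}$ to a constant $k$. By the direction just proved, $k=1$. ∎

These isomorphisms commute with restriction to subintervals. This is clear for smooth maps which are constant near the endpoints of both intervals, and such maps are dense. So every $\gamma\in H^{1/2}(S^1,K)$ defines an automorphism $\alpha_\gamma\in\mathcal G$.

**Theorem 2.13.** *Let $\mathcal A$ be a completely rational conformal net. Then:*

*(1) The map $\gamma\mapsto\alpha_\gamma$ is an isomorphism of $H^{1/2}(S^1,K)$ onto the group $\mathcal G$ of all automorphisms of $\mathcal A$.*

*(2) Every automorphism of $\mathcal A$ is proper if and only if $\ker(L_0-1)=0$. In that case $\mathcal G$ is finite.*

*Proof.* Ad (1): Let $\alpha\in\mathcal G$. By Prop. 2.11 and Lemma 2.12, its restriction to $\mathcal A(I)$ is $\alpha_{\gamma_I}$ for a unique $\gamma_I\in H^{1/2}(I,K)$. By uniqueness these maps agree on overlaps. They define the unique loop $\gamma$ with $\alpha=\alpha_\gamma$.

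Ad (2): If $\mathfrak k=0$, then $K$ is finite by Lemma 2.9. Every $H^{1/2}$ loop in $K$ is then constant, by the density of smooth loops. If $\mathfrak k\ne0$ there are non-constant loops. ∎

## §3. Orbifolds by arbitrary actions

### §3.1. Smoothing an action

Let $G$ be a finite group. Since $H^1(G,\mathfrak k)=0$ for every homomorphism $G\to K$, the space $\mathcal N=\operatorname{Hom}(G,K)$ is a finite union of conjugacy classes. In particular it is a compact submanifold of $K^{|G|}$. By Th. 2.13, an action of $G$ on $\mathcal A$ is the same as an $H^{1/2}$ map $\varphi:S^1\to\mathcal N$.

**Lemma 3.1.** *For every $\varphi\in H^{1/2}(S^1,\mathcal N)$ there are a smooth loop $\varphi_1$ in $\mathcal N$ and $h\in H^{1/2}(S^1,K)$ such that $\varphi=h\varphi_1h^{-1}$.*

*Proof.* Use coordinates $z=(1-t)e^{ix}$ in the disc. The harmonic extension of $\varphi$ has square integrable gradient, bounded by $C/t$. Since $H^{1/2}\subset\mathrm{VMO}$, its distance from $\mathcal N$ tends uniformly to $0$ as $t\to0$ (cf. [BN]).

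Projecting onto $\mathcal N$, we get a smooth map $\Phi:S^1\times(0,t_0]\to\mathcal N$ with boundary value $\varphi$ and
$$\nabla\Phi\in L^2,\qquad|\nabla\Phi|\le C/t.$$
Its image lies in one conjugacy class. On that class choose a smooth $\mathfrak k$-valued one-form $\kappa$ such that the infinitesimal action of $\kappa(v)$ gives the tangent vector $v$. Put $a=\Phi^*\kappa$, and solve
$$\partial_th=a_th,\qquad h(x,t_0)=1.$$
Then $\Phi(x,t)=h(x,t)\Phi(x,t_0)h(x,t)^{-1}$, and $\partial_th\in L^2$.

Put $v=h^{-1}(\partial_xh-a_xh)$. We have
$$\partial_tv=h^{-1}\big(\partial_xa_t-\partial_ta_x+[a_t,a_x]\big)h.$$
The expression in parentheses is the pullback under $\Phi$ of a smooth two-form. So it is bounded by $C|\nabla\Phi|^2\le C|\nabla\Phi|/t$. Hence
$$|v(x,t)|\le C+C\int_t^{t_0}|\nabla\Phi(x,t')|\,\frac{dt'}{t'}.$$
By Hardy's inequality $v\in L^2$. Thus $\nabla h\in L^2$, and the trace of $h$ at $t=0$ lies in $H^{1/2}(S^1,K)$. This trace conjugates $\varphi_1=\Phi(\cdot,t_0)$ to $\varphi$. ∎

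### §3.2. The orbifold theorem

The fixed point net $\mathcal B$ of an arbitrary action has no preferred vacuum representation. We therefore use the forms of the usual definitions which involve only the local algebras.

If an interval $I$ is cut into three consecutive intervals $I_1,I_2,I_3$, put
$$\mu_{\mathcal B}=\big[\mathcal B(I)\cap\mathcal B(I_2)':\mathcal B(I_1)\vee\mathcal B(I_3)\big].$$
An endomorphism of $\mathcal B(I)$ is called *localized* if it is the identity near both ends of $I$. Let $\mathcal C_{\mathcal B}(I)$ be the tensor category of localized endomorphisms of finite index, with the braiding defined by charge transporters.

For a completely rational conformal net these are the usual $\mu$-index and the usual category of representations. This follows from Haag duality, strong additivity and (A2).

**Theorem 3.2.** *Let $\mathcal A$ be a completely rational conformal net. Let $\alpha$ be any faithful action of a finite group $G$ by automorphisms of $\mathcal A$, and put $\mathcal B(I)=\mathcal A(I)^G$. Then:*

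*(1) There is a proper action $\alpha^0$ of $G$, unique up to conjugation in $K$, with the following property. For every interval $I$ there is $h\in H^{1/2}(I,K)$ such that*
$$\alpha_g=\alpha_h\,\alpha^0_g\,\alpha_h^{-1}\quad\text{on }\mathcal A(I),\qquad g\in G.$$

*(2) The action on each $\mathcal A(I)$ is outer. The net $\mathcal B$ is split and strongly additive, and $\mu_{\mathcal B}=|G|^2\mu_{\mathcal A}$ for every choice of intervals.*

*(3) Each $\mathcal B(I)$ has finitely many irreducible localized endomorphisms up to equivalence, all of finite index. The category $\mathcal C_{\mathcal B}(I)$ is a unitary modular category, equivalent to the representation category of the orbifold by $\alpha^0$.*

*(4) If $\ker(L_0-1)=0$, then $\alpha$ is itself proper.*

*Proof.* Ad (1): By Th. 2.13 and Lemma 3.1, $\alpha$ is conjugate in $\mathcal G$ to the action given by a smooth loop $\varphi_1$ in one conjugacy class of $\mathcal N$. Let $\alpha^0$ be a point of that class. The class is a homogeneous space of $K$, so the restriction of $\varphi_1$ to any closed interval lifts to a smooth path in $K$. This gives the conjugacy, which also shows that $\alpha^0$ is faithful.

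By Lemma 2.12, any $\alpha^0$ with the stated property is conjugate to almost every value of $\varphi$. This gives uniqueness.

Ad (2), (3): The automorphism $\alpha_h$ preserves the algebra of every subinterval of $I$. So it identifies the inclusion of nets $\mathcal B\subset\mathcal A$ on $I$ with the inclusion belonging to $\alpha^0$. Each assertion involves only subintervals of a single interval. It therefore follows from the same assertion for $\alpha^0$.

The orbifold by $\alpha^0$ is diffeomorphism covariant, since $K$ commutes with diffeomorphisms [CW]. For it, the assertions are Lemma 2.3 and Th. 2.6 of [X1].

Ad (4): This is Th. 2.13 (2). ∎

Suppose, as in [X1], that the action is implemented by a unitary representation $V$ of $G$, but impose only condition (1) of Definition 2.1 there. The subspace of $V$-invariant vectors is nonzero by outerness. Since $\mathcal B(I)'=\mathcal A(I')\vee V(G)$, the net $\mathcal B$ satisfies Haag duality on that subspace. So $\mu_{\mathcal B}$ is also the index of Definition 2.2 of [X1].

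## §4. Examples and questions

The moonshine net has no currents, and its group of proper automorphisms is the Monster [KL]. By Th. 2.13 the Monster is its full automorphism group. Any unitary which normalizes all of its local algebras fixes the vacuum up to a phase. In the same way, the Virasoro nets with $c<1$ have no nontrivial automorphisms at all.

For the rank one lattice nets in Th. 3.6 of [X1] we have $K=O(2)$. Every $H^{1/2}$ loop of reflections gives an action of $\mathbb Z_2$. By Th. 3.2, all the resulting fixed point nets have the modular category found in that theorem. Conjugation in $\mathcal G$ preserves the parity of the winding number of the loop, which is defined for $H^{1/2}$ loops by [BN]. So a loop of odd winding number gives an action which is not conjugate on the whole circle to a proper one. The restriction to intervals in Th. 3.2 (1) is therefore necessary.

Complete rationality cannot be dropped from Th. 2.13. The $U(1)$-current net has $K=\mathbb Z_2$, while its Weyl operators give automorphisms which are not proper. We do not know whether Th. 3.2 (1) holds for all conformal nets. Nor have we treated nets which are only assumed Möbius covariant.

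Two further questions seem natural. Suppose a subnet has constant finite index in $\mathcal A$ but is not assumed covariant. Is it, on each interval, a gauge transform of a conformal subnet? And what is the group of automorphisms which are allowed to move the intervals? In Prop. 2.8 the stress-energy tensor would then have to be treated together with the currents.
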